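\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\ab}{\bar\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\begin{document}

\begin{center}
{\large\bf Bounds on Gluon Energy Loss and Quarkonium Suppression\\
in $pA$ Collisions at Arbitrary Formation Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}

\noindent
Jain and Ralston bounded the nuclear suppression of quarkonium by its
transverse momentum broadening $Q^2$, using the Brodsky--Hoyer limit
$\Delta E\le LQ^2/2$. That limit misses fully coherent radiation, and the
coherent formulas now in use assume formation times much longer than the path
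length $L$. We remove this assumption. For soft radiation in
$g\to$ (heavy color octet), to all orders in opacity and for any radially
decreasing collision kernel of finite variance, we bound the complete induced
spectrum from both sides. It is never less than one sixth of the coherent
spectrum. A limit of the Brodsky--Hoyer type holds for the {\it difference}
between the mean loss and its coherent value: in uniform matter,
$-\alpha_sLQ^2/\pi\le\Delta E-\Delta E_c\le\alpha_sLQ^2$ at every energy and
mass. For independent emissions this gives a lower bound on the nuclear ratio
in terms of $Q^2$ and the nuclear size, which is sharp at high energy.

\head{1. INTRODUCTION}

Charmonium and bottomonium are produced less abundantly per nucleon on heavy
nuclei than on light ones, and with larger transverse momenta [1]. Jain and
Ralston [2] proposed that the second effect limits the first. They inferred a
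broadening $Q^2$ from the data and took the energy lost over a length $L$ to
obey
\begin{equation}
\Delta E\le \tfrac12 LQ^2 . \label{BH}
\end{equation}
Shifting the gluon distribution by this amount gave a curve in $x_F$ above
which the nuclear ratio should lie.

Equation (\ref{BH}) is now known to fail for this process. Gluons whose
formation time $t_f$ exceeds $L$ cause a loss $\Delta E_c$ proportional to the
quarkonium energy $E$ [7]. Current phenomenology uses the limit $t_f\gg L$ for
the whole spectrum. However, a steep cross section is sensitive to small gluon
energies, where $t_f$ is short. We know of no bound on the error of this
procedure, nor of a replacement for (\ref{BH}) that holds at all energies.

We supply both. For uniform matter and $N_c=3$, averaging over the production
point, we prove
\begin{equation}
-\frac{\alpha_s}{\pi}LQ^2\le\Delta E-\Delta E_c\le\alpha_sLQ^2,
\qquad
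\Delta E_c\le\frac{3\sqrt\pi}{2}\,\alpha_s\frac{Q}{M}E , \label{main}
\end{equation}
where $M$ is the mass of the pair. The general results are Theorem 1 for the
spectrum, Theorem 2 for its integral, and Theorem 3 for the nuclear ratio. They
are exact consequences of the soft-gluon multiple scattering formula stated in
Section 3.1, and have the same physical scope as that formula.

\head{2. REVIEW}

The relevant earlier work falls into four groups.

\medskip\noindent
a) Gavin and Milana [3] attributed the suppression to energy loss acting on a
steep parton distribution. Brodsky and Hoyer [4] obtained (\ref{BH}) from the
uncertainty principle. Reference [2] combined the two ideas.

\medskip\noindent
b) Baier, Dokshitzer, Mueller, Peign\'e and Schiff [5], and Zakharov [6],
resummed multiple scattering in QCD. A parton created inside matter loses an
energy of order $\alpha_sLQ^2$, with the radiation limited by the
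Landau--Pomeranchuk--Migdal (LPM) effect.

\medskip\noindent
c) Arleo, Peign\'e and Sami [7] found the coherent loss, which arises from
interference between emission before and after the hard vertex. Arleo and
Peign\'e [8] described quarkonium data with it, neglecting $t_f\lesssim L$ on
parametric grounds. The coherent spectrum has since been derived to all orders
in opacity [9], in the saturation formalism [10], and beyond leading logarithms
for $2\to2$ processes [11], always for $t_f\gg L$.

\medskip\noindent
d) Armesto et al.\ [12] kept the formation time finite for a massless quark
scattered by color singlet exchange, and studied the coherent and incoherent
limits. Recent work treats initial state loss and coherent loss as separate
scenarios [13], or considers processes in which only one fast leg is colored
[14].

\medskip
Our result is a comparison of the complete spectrum with those of b) and c)
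that is uniform in all parameters. The proof represents the amplitude by a
random walk. Different stochastic representations have been used to compute the
spectrum of b) numerically [15]. We also use two classical devices: the
equivalence of a $p$ wave in two dimensions to an $s$ wave in four, and the
bound on a Feynman--Kac average obtained by dropping its phase.

\head{3. RADIATION AT ARBITRARY FORMATION TIME}

\head{3.1 THE SPECTRUM}

We use the setup of [7--9] without taking $t_f\gg L$. A gluon of energy $E$
crosses matter occupying $-L_-<t<L_+$. At $t=0$ a hard octet exchange turns it
into a pointlike octet of mass $M$ and transverse momentum $\bp$. An octet
receives soft kicks $\bq$ at the rate $w(t,\bq)\,d^2q$. We make two
assumptions.

\medskip\noindent
i) The kernel $w$ is a nonincreasing function of $|\bq|$. The total rate and
$\hat q(t)=\int d^2q\,q^2w$ are bounded in $t$.

\medskip\noindent
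ii) The momentum $\bp$ is independent of the kicks and is averaged over. It
either vanishes or has a density that is a nonincreasing function of $|\bp|$.

\medskip\noindent
A screened Coulomb kernel with any ultraviolet cutoff satisfies i). The
empirical form $(1+p^2/p_0^2)^{-6}$ used in [2] satisfies ii). The density
profile and the opacity are arbitrary. If $\bl$ is the sum of all kicks, we
define
\begin{equation}
Q^2=\av{\ell^2}=\int dt\,\hat q(t),\qquad
\Omega_\pm=\int_{\pm t>0}dt\,|t|\,\hat q(t).
\end{equation}

For a radiated gluon of energy $\omega$, put $x=\omega/E$, $\theta=M/E$ and
$m=xM=\theta\omega$. Let $m_-=0$ before the vertex and $m_+=m$ after it. Between
emission in the amplitude and in its conjugate, the relative transverse momentum
$\bk$ evolves with a propagator $U(t',t)$ generated by $-(iH+v_t)$, where
\begin{equation}
H=\frac{k^2+m_\pm^2}{2\omega},\qquad
(v_t\phi)(\bk)=\int d^2q\,w(t,\bq)\,[\phi(\bk)-\phi(\bk+\bq)] .
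\end{equation}
At $t=0$ the propagator also contains the operator
$(T\phi)(\bk)=\av{\phi(\bk+x\bp)}$, which accounts for the change of direction
of the emitter. With $\ab=\alpha_sN_c/\pi$, the induced spectrum in the
formalism of [5,6] is $\omega\,dI/d\omega=\ab\,y(\omega)$, where
\begin{equation}
y=\frac{1}{2\pi\omega^2}\re\int_{t<t'}dt\,dt'\,c(t,t')
\int d^2k\;\bk\cdot U(t',t)\,\bk\;-\;(w=0). \label{start}
\end{equation}
Emission is switched off adiabatically at infinite times. The color weight is
$c=1$ if $t$ and $t'$ lie on the same side of the vertex. Otherwise it is
$c=1/2$, because $T^aT^bT^a=\frac12N_cT^b$ for adjoint generators [9]. The mean
loss is $\Delta E=\ab\int_0^\infty y\,d\omega$.

One time integral in (\ref{start}) is absorbed by the amplitudes
\[
\mathbf A_-(t')=\frac{i}{2\omega}\int_{-\infty}^{t'}dt\,U(t',t)\,\bk,\qquad
\mathbf A_+(t)=\frac{i}{2\omega}\int_t^\infty dt'\,U^{\rm T}(t',t)\,\bk ,
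\]
defined for $t'<0$ and $t>0$ respectively. From here on, $t\ge0$ denotes the
distance from the vertex on either side. Both amplitudes then obey
\begin{equation}
-\partial_t\mathbf A_\pm=\frac{i\bk}{2\omega}-(iH+v_t)\mathbf A_\pm .
\label{Aeq}
\end{equation}
Outside the matter $\mathbf A_\pm=\bk\,g_\pm$, where
\[
g_\mu=\frac1{k^2+\mu^2},\qquad g_-=g_0,\qquad g_+=g_m .
\]
By rotational symmetry we may write $\mathbf A_\pm=\bk\,(g_\pm-\delta_\pm)$,
with $\delta_\pm$ a function of $t$ and $u=k^2$.

\head{3.2 A WALK IN FOUR DIMENSIONS}

A radial function $g$ can equally be regarded as a function of
$K\in\mathbb R^4$, with $K^2=u$. Define
\begin{equation}
(g,h)=\frac1{\pi^2}\int d^4K\,g\,h=\int_0^\infty u\,du\,g\,h
=\frac1\pi\int d^2k\,(\bk g)\cdot(\bk h),
\end{equation}
and $\|g\|^2=(g^*,g)$. If $J$ is uniform on the sphere of radius $\rho$ in
$\mathbb R^4$, its planar projection $\bq$ is uniform on the disc of radius
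$\rho$, and
\begin{equation}
\av{(\bk+\bq)\,g(\bk+\bq)}=\bk\,\av{g(K+J)} . \label{lift}
\end{equation}
To prove (\ref{lift}), integrate $g$ over the two extra components of $K$. This
gives $G(\bk)=\pi\int_{k^2}^\infty g\,du$, whose gradient is $-2\pi\bk g$. The
same integration sends $\av{g(K+J)}$ to $\av{G(\bk+\bq)}$, and taking the
gradient gives the identity. Only a bounded region enters at fixed $K$ and
$\rho$, so $g$ need only be locally integrable.

A radially nonincreasing density is a superposition of uniform discs. Let
$\nu_t(d\rho)$ be the rate of discs of radius $\rho$ in $w$, so that
$\hat q=\frac12\int\rho^2\nu_t(d\rho)$. By (\ref{lift}), $-v_t$ acts on radial
functions as the generator of an isotropic random walk in $\mathbb R^4$ with
{\it positive} rates. Likewise $T$ becomes an average over isotropic shifts. It
is therefore symmetric, preserves positivity, and does not increase
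$\|\cdot\|$.

Now $g_0$ is the Newtonian potential of four dimensions, so
\begin{equation}
\av{g_0(K+J)}=1/\max(K^2,\rho^2). \label{newton}
\end{equation}
Writing $[a]^+=\max(a,0)$, we obtain
\[
v_tg_0=\int\nu_t(d\rho)\,[K^{-2}-\rho^{-2}]^+\ge0,\qquad (1,v_tg_0)=\hat q(t).
\]
Since $-\nabla^2g_1=8/(1+K^2)^3$ and $-\nabla^2g_0=4\pi^2\delta^4(K)$, we also
have
\begin{equation}
g_\mu(K)=\av{g_0(K+\mu Z)},\qquad
Z\ \text{having density}\ \frac{2}{\pi^2(1+Z^2)^3}. \label{Z}
\end{equation}
In particular $v_tg_\mu\ge0$ and $Tg_\mu\le g_0$ for every $\mu$.

Equation (\ref{Aeq}) becomes
\begin{equation}
-\partial_t\delta_\pm=v_tg_\pm-(iH+v_t)\delta_\pm,\qquad \delta_\pm(L_\pm)=0 .
\label{deq}
\end{equation}
The three time regions of (\ref{start}) give $y=y_-+y_++y_\times$, with
\begin{align}
y_\pm&=-\frac1\omega\int_0^{L_\pm}dt\,\big(1,\im\delta_\pm(t)\big),\label{ypm}\\
y_\times&=\re\big[(T\delta_-,g_m)+(Tg_0,\delta_+)-(T\delta_-,\delta_+)\big].
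\label{yx}
\end{align}
Functions without a time argument are taken at the vertex. The terms $y_-$ and
$y_+$ are the purely initial and purely final state LPM spectra, and $y_\times$
is the interference.

The source in (\ref{deq}) is positive. Let $X$ have the probability density
$v_sg_0/(\pi^2\hat q(s))$, and let $P(r,s)$ be the sum of the four-dimensional
kicks between $r$ and $s$. Take $X$, $P$ and $Z$ independent. Expanding
(\ref{deq}) in the number of kicks gives, for a test function $h$,
\begin{gather}
\big(h,\delta_\pm(t)\big)=\int_t^{L_\pm}ds\,\hat q(s)\av{h(K_t)\,e^{-i\Theta}},
\label{FK}\\
K_r=X+P(r,s)+m_\pm Z,\qquad
\Theta=\frac1{2\omega}\int_t^sdr\,(K_r^2+m_\pm^2).\nonumber
\end{gather}
The expansion converges because the total rate is bounded.

Let $b_\pm$ be the same expression with $\Theta=0$. At the vertex
$b_\pm=(1-S_\pm)g_\pm$, where $S_\pm$ averages over the sum of the kicks on that
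side. Hence $|\delta_\pm|\le b_\pm\le g_\pm$. The effect of a finite formation
time is contained in
\[
e_\pm=b_\pm-\delta_\pm=e_\pm'+ie_\pm'' .
\]
The inequality $|b_\pm-e_\pm|\le b_\pm$ holds at every $t$ and $K$, and implies
\begin{equation}
|e_\pm|^2\le2b_\pm e_\pm',\qquad 0\le e'_\pm\le2b_\pm . \label{disc}
\end{equation}

From (\ref{deq}), $-\partial_te'=-v_te'+He''$ on either side. Pairing with
$g_\mu$, $\mu>0$, and integrating gives
\[
(g_\mu,e')+\int dt\,\big(v_tg_\mu,e'(t)\big)=\int dt\,\big(Hg_\mu,e''(t)\big).
\]
The second term is nonnegative. After the vertex take $\mu=m$, so that
$Hg_\mu=1/2\omega$. Before it let $\mu\to0$, using monotone convergence in the
first term and dominated convergence on the right. In both cases the right side
becomes $y_\pm/2$. With (\ref{disc}) and $b_\pm\le g_\pm$ we obtain
\begin{equation}
y_\pm\ge2(g_\pm,e'_\pm)\ge\|e_\pm\|^2 . \label{key}
\end{equation}
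Thus each LPM spectrum controls the distance of its amplitude from the coherent
one.

\head{3.3 THE COHERENT LIMIT}

The coherent spectrum $y_c$ is (\ref{yx}) with $\delta_\pm$ replaced by $b_\pm$.
All the averaging operators are symmetric and commute, so (\ref{Z}) gives
\begin{equation}
y_c=(Tb_-,S_+g_m)+(Tg_0,b_+)=\big(Tg_0,(1-S_-S_+)g_m\big). \label{yc}
\end{equation}
By (\ref{lift}), $\av{g_m(K+J)}=\partial_u\av{\ln(m^2+|\bk+\bq|^2)}$, and the
same holds for sums of kicks. Since $(g_0,h)=\int du\,h$, we find
\begin{equation}
y_c=\av{\ln\frac{m^2+|\bl+x\bp|^2}{m^2+x^2p^2}} . \label{yclog}
\end{equation}
This is the coherent spectrum of [7--9], before $\ell^2$ is replaced by a
typical value. We set $\Delta E_c=\ab\int_0^\infty y_c\,d\omega$, which is
proportional to $E$. For $\bp=0$ it equals $\alpha_sN_cE\av{|\bl|}/M$.

At fixed $Q^2$, Gaussian broadening with $\bp=0$ radiates the most. Indeed,
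$Tg_0\le g_0$ in (\ref{yc}) gives
\[
y_c\le\av{\ln(1+\ell^2/m^2)}
=2m\int_0^\infty dr\,{\rm K}_1(mr)\,\big[1-\av{{\rm J}_0(\ell r)}\big],
\]
where ${\rm J}_0$ and ${\rm K}_1$ are Bessel functions. The kicks form a Poisson
process and $1-{\rm J}_0(z)\le z^2/4$, so
\[
\av{{\rm J}_0(\ell r)}
=\exp\Big\{-\int dt\,d^2q\;w\,[1-{\rm J}_0(qr)]\Big\}\ge e^{-Q^2r^2/4}.
\]
The right side is the value for a Gaussian $\bl$. Therefore
\begin{equation}
y_c\le F(m/Q),\qquad
F(z)=\int_0^\infty ds\,e^{-s}\ln\Big(1+\frac s{z^2}\Big),\qquad
\int_0^\infty F\,dz=\frac{\pi^{3/2}}2 . \label{gauss}
\end{equation}
Integrating over $\omega$ proves the second inequality in (\ref{main}).

\head{3.4 BOUNDS ON THE SPECTRUM}

\noindent{\bf Theorem 1.} {\it Under assumptions i) and ii), for every
$\omega$,}
\begin{equation}
\max\Big\{\frac{y_c}6,\;y_c-2(1-\ln2)\Big\}+\frac{y_-}2\;\le\;y\;\le\;
y_c+y_-+y_++\sqrt{y_-y_+}\,. \label{T1}
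\end{equation}

\noindent{\it Proof.} Abbreviate $\beta=Tb_-$, $f=Te_-=f'+if''$, $b=b_+$ and
$e=e_+$. Substitution in (\ref{yx}) gives
\begin{equation}
y_\times-y_c=-(f',g_m-b)-(e',Tg_0-\beta)-(f',e')+(f'',e''). \label{diff}
\end{equation}
The first three terms are nonpositive, so
\begin{equation}
y-y_c\le y_-+y_++\|e''_-\|\,\|e''_+\| . \label{up}
\end{equation}
Together with (\ref{key}), this is the upper bound.

For the lower bound, $|\beta-f|\le\beta$ gives $|f|^2\le2\beta f'$. With
(\ref{disc}) it follows that
\[
|fe|\le2\sqrt{\beta e'\,bf'}\le\beta e'+bf'.
\]
The last two terms of (\ref{diff}) sum to $-\re(f,e)$, so
$y_\times-y_c\ge-(f',g_m)-(e',Tg_0)$. By (\ref{key}) we have
$(f',g_m)=(e'_-,Tg_m)\le y_-/2$ and $y_+\ge2(e',g_m)$. Hence
\begin{equation}
y-y_c\ge\tfrac12y_--\big(e',[Tg_0-2g_m]^+\big). \label{low}
\end{equation}

To estimate the last term, choose units with $m=1$. By (\ref{newton}),
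$Tg_0=h(u)/u$, where $h$ is nondecreasing and $0\le h\le1$. Put
$\chi(u)=[(1-u)/(1+u)]^+$. Then $u\,[Tg_0-2g_1]^+\le h\chi$, and $e'\le2b$ gives
\begin{equation}
\big(e',[Tg_0-2g_1]^+\big)\le2\int du\,b\,h\,\chi . \label{def}
\end{equation}
Since $b\le1/(1+u)$, the right side is at most $2(1-\ln2)$. It remains to show
that it is also at most $5y_c/6$.

Let $\bl_+$ be the total kick after the vertex, and put $\lambda=\ell_+^2$. The
azimuthal average of $\ln(1+|\bk+\bl_+|^2)$ is $\ln\Gamma$, where
\[
\Gamma=\tfrac12\Big[1+u+\lambda+\sqrt{(1-u+\lambda)^2+4u}\Big].
\]
This is convex in $\lambda$, so it lies above its tangent
$1+u+\lambda/(1+u)$ at $\lambda=0$. The integration that led to (\ref{yclog})
then gives
\[
\int_u^\infty b\,du'=\av{\ln\frac{\Gamma}{1+u}}
\ge\av{\ln\Big(1+\frac{\lambda}{(1+u)^2}\Big)}
\ge\frac{\av{\ln(1+\lambda)}}{(1+u)^2},
\]
with equality at $u=0$. The normalized measure $b\,du$ thus has a tail at least
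as large as that of $2\,du/(1+u)^3$. Because $\chi$ is nonincreasing,
\begin{equation}
\frac{\int b\chi\,du}{\int b\,du}\le\int_0^1\frac{2(1-u)}{(1+u)^4}\,du
=\frac5{12}. \label{512}
\end{equation}
The functions $h$ and $\chi$ are monotone in opposite directions, so their
covariance under this measure is nonpositive (Chebyshev's inequality).
Consequently
\[
\int bh\chi\,du\le\tfrac5{12}\int bh\,du=\tfrac5{12}(Tg_0,b)\le\tfrac5{12}\,y_c,
\]
where the last step uses (\ref{yc}). Equations (\ref{low}) and (\ref{def})
complete the proof. $\square$

\medskip
An induced spectrum is a difference of two spectra and need not be positive.
Theorem 1 shows that this one is, which we will need in Section 4.

\head{3.5 BOUNDS ON THE MEAN LOSS}

\noindent{\bf Theorem 2.} {\it Under assumptions i) and ii), for all $E$ and
$M>0$,}
\begin{align}
\ab\int_0^\infty d\omega\,[y-y_c]^+&\le
D\equiv\alpha_sN_c\Big(\tfrac12\Omega_-+\Omega_+
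+\tfrac12\sqrt{\Omega_-\Omega_+}\Big),\label{T2a}\\
\ab\int_0^\infty d\omega\,[y_c-y]^+&\le\frac2\pi\,\alpha_sN_c\,\Omega_+ .
\label{T2b}
\end{align}

\noindent{\it Proof of (\ref{T2a}).} By (\ref{ypm}) and (\ref{FK}),
\[
y_\pm=\frac1\omega\int_0^{L_\pm}ds\,\hat q(s)\int_0^sdt\,\av{\sin\Theta}.
\]
The variables $X$, $P$ and $Z$ do not depend on $\omega$. Put $Y_r=X+P(r,s)$.
After the vertex, $m=\theta\omega$ gives $\Theta=A/\omega+B\omega+C$, with
\[
A=\tfrac12\int_t^sY_r^2\,dr,\qquad
B=\tfrac12\theta^2(1+Z^2)(s-t),\qquad
C=\theta Z\cdot\int_t^sY_r\,dr .
\]
Before the vertex $B=C=0$. The symmetry $Z\to-Z$ replaces $\sin\Theta$ by
$\cos C\,\sin(A/\omega+B\omega)$ in the average. For $B>0$ and $z=2\sqrt{AB}$,
the Mehler--Sonine integral [16] gives
\[
\int_0^\infty\frac{d\omega}\omega\sin\Big(\frac A\omega+B\omega\Big)
=\int_{-\infty}^\infty d\eta\,\sin(z\cosh\eta)=\pi{\rm J}_0(z).
\]
For $B=0$ the left side is Dirichlet's integral, equal to $\pi/2$.

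These integrals may be exchanged with the averages, because their values over
subintervals are uniformly bounded. For $B=0$ this is standard. For $B>0$, each
sign of $\eta$ leads to $\int d\zeta\,\sin\zeta/\sqrt{\zeta^2-z^2}$. The range
$z<\zeta<z+1$ contributes at most 2 in modulus, since
$|\sin\zeta|\le\sqrt\zeta$. The remaining range contributes at most 2, by the
second mean value theorem. Using $y_\pm\ge0$ and $|{\rm J}_0|\le1$, we get
\begin{equation}
\int_0^\infty y_-\,d\omega=\frac\pi2\,\Omega_-,\qquad
\int_0^\infty y_+\,d\omega\le\pi\,\Omega_+ . \label{lpm}
\end{equation}
In uniform matter the first relation gives the familiar loss
$\alpha_sN_c\hat qL_-^2/4$ of [5], which checks the normalization.

Next consider the last term of (\ref{up}). Conditioning (\ref{FK}) on the end
point of the walk gives
\[
e_-(K)=\int\gamma_K(dA)\,\big(1-e^{-iA/\omega}\big),
\]
where $\gamma_K$ is a finite positive measure independent of $\omega$. Since
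$\int_0^\infty d\omega\,[1-\cos(A/\omega)]=\pi A/2$, equations (\ref{key}) and
(\ref{lpm}) show that $\int A\,\gamma_K(dA)$ is finite for almost every $K$. The
same integral gives
\[
\int_0^\infty d\omega\,\re\big[(1-e^{-iA/\omega})(1-e^{-iA'/\omega})\big]
=\frac\pi2\,[A+A'-(A+A')]=0 .
\]
The integral of the modulus is at most $\pi\sqrt{AA'}$, so Fubini's theorem
applies and $\int d\omega\,\re e_-^2=0$. It follows that
\[
\int d\omega\,\|e''_-\|^2=\tfrac12\int d\omega\,\|e_-\|^2\le\frac\pi4\Omega_- ,
\qquad
\int d\omega\,\|e''_+\|^2\le\pi\Omega_+ .
\]
Inserting these bounds and (\ref{lpm}) in (\ref{up}), and applying the Schwarz
inequality, proves (\ref{T2a}).

\medskip\noindent{\it Proof of (\ref{T2b}).} Let
$W_m=[g_0-2g_m]^+=\chi(K^2/m^2)/K^2$. By (\ref{low}) and (\ref{FK}),
\begin{equation}
[y_c-y]^+\le(W_m,e'_+)
=\int_0^{L_+}ds\,\hat q(s)\av{W_m(K_0)(1-\cos\Theta)} . \label{Wb}
\end{equation}
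Only $|K_0|<m$ contributes. Since $K_r=K_0-P(0,r)$, we then have
$\Theta\le\Theta_1+\Theta_2$, with
\[
\Theta_1=\tfrac32\theta^2\omega s,\qquad
\Theta_2=\frac1\omega\int_0^sP(0,r)^2\,dr .
\]
Hence
$1-\cos\Theta\le\min(2,\Theta_1^2+\Theta_2^2)\le\min(2,\Theta_1^2)+\sqrt2\,\Theta_2$.
Neither term depends on $Z$, so we average over $Z$ first and write
\[
\av{W_m(Y_0+mZ)}_Z=m^{-2}N(|Y_0|/m).
\]

The function $N$ is a convolution of two radially nonincreasing functions. It
is therefore largest at the origin, where it equals the integral $5/12$ in
(\ref{512}). The $\Theta_1$ term, integrated over $\omega$, is at most
\[
\frac5{12}\int_0^\infty\frac{d\omega}{\theta^2\omega^2}\,\min(2,\Theta_1^2)
=\frac{5\sqrt2}4\,s .
\]
For the $\Theta_2$ term, (\ref{Z}) gives
\[
\int_0^\infty\frac{d\omega}{\omega}\,\frac{N(|Y_0|/m)}{m^2}
=\frac{(g_0,N)}{2Y_0^2}=\frac{(g_1,W_1)}{2Y_0^2}=\frac{1-\ln2}{2Y_0^2}.
\]
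The vector $Y_0$ is $P(0,r)$ plus an independent isotropic vector, so
$\av{P(0,r)^2/Y_0^2}\le1$ by (\ref{newton}). This term is thus at most
$(1-\ln2)s/\sqrt2$. The two terms add to less than $1.99\,s$, and (\ref{Wb})
yields $\int[y_c-y]^+d\omega\le2\Omega_+$. $\square$

\medskip
Theorem 2 bounds the integrals of the positive and negative parts separately.
It therefore also holds with any cutoff on $\omega$, such as $\omega<E$.

For a vertex uniformly distributed along a length $L$ of uniform matter, both
$\Omega_+$ and $\Omega_-$ have mean $LQ^2/6$. Also
$D\le\alpha_sN_c(3\Omega_-+5\Omega_+)/4$, so the mean of $D$ is at most
$\alpha_sN_cLQ^2/3$. Setting $N_c=3$ here and in (\ref{T2b}) completes the proof
of (\ref{main}).

\head{4. APPLICATION TO THE NUCLEAR RATIO}

To pass from one gluon to a cross section, we adopt the usual approximation of
independent emissions [17]. The loss $\varepsilon$ is the sum of the points of a
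Poisson process with intensity $\ab\,y\,d\omega/\omega$, evaluated at the
observed energy $E$. By Theorem 1 this defines a probability distribution. If
$\sigma(E)$ is the energy spectrum on a nucleon, the nuclear ratio is
\begin{equation}
R_A(E)=\overline{\av{\sigma(E+\varepsilon)}}\,\big/\,\sigma(E). \label{R}
\end{equation}
The bar averages over production points. At large $x_F$ one has
$E\simeq x_FE_p$, with $E_p$ the beam energy. To lowest order in $\alpha_s$,
$\bar Q^2\equiv\overline{Q^2}$ is the nuclear increase of $\av{k_T^2}$ in the
energy-integrated yield.

Let $\xi$ be the positive random variable defined by
\begin{equation}
\av{e^{-\tau\xi}}=\exp\Big\{-\ab\int_0^\infty\frac{dz}z\,F(z)\,(1-e^{-\tau z})\Big\},
\end{equation}
with $F$ given in (\ref{gauss}). Its distribution depends only on
$\alpha_sN_c$, and its mean is $\sqrt\pi\,\alpha_sN_c/2$.

\medskip\noindent{\bf Theorem 3.} {\it Assume i), ii) and (\ref{R}). If $\sigma$
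is convex and nonincreasing on $[E,\infty)$, then}
\begin{equation}
R_A(E)\ \ge\ \frac1{\sigma(E)}
\av{\sigma\Big(E+\xi\,\frac{\bar Q}{M}E+\overline D\Big)} . \label{T3}
\end{equation}

\noindent{\it Proof.} By (\ref{gauss}), $y\le F(m/Q)+[y-y_c]^+$. The emissions
can therefore be obtained by deleting points from the union of two independent
Poisson processes, one for each term on the right. The first has total energy
$\xi EQ/M$. The second has mean total energy at most $D$, by (\ref{T2a}).
Monotonicity of $\sigma$, followed by Jensen's inequality for the second
process, gives
\[
\av{\sigma(E+\varepsilon)}\ge\av{\sigma(E+\xi EQ/M+D)} .
\]
The argument on the right is concave in the pair $(Q^2,D)$, so the right side is
convex in that pair. Applying Jensen's inequality to the average over production
points gives (\ref{T3}). $\square$

\medskip
The hypothesis on $\sigma$ holds for $(1-E/E_p)^n$ and $(1-E/E_p)^n/E$ with
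$n\ge1$, extended by zero above $E_p$. There is also a bound in the opposite
direction. Deleting emissions can only raise $R_A$, so $R_A$ is at most the
ratio computed with the left side of (\ref{T1}) as the spectrum.

\head{5. RESULTS}

Equation (\ref{T3}) replaces the limiting curve of [2], and needs the same kind
of input: the broadening, the nuclear size and the spectrum on a nucleon,
together with $\alpha_s$. In uniform matter
$\overline D\le\alpha_s\overline{LQ^2}$. For $\alpha_s\le1/2$, a shift of the
form (\ref{BH}) therefore covers all radiation in excess of the coherent
spectrum. The coherent spectrum itself is covered by the term containing $\xi$.

\bigskip\noindent{\it Sharpness}\medskip

The coherent terms in (\ref{main}) and (\ref{T3}) cannot be improved. Take
$\bp=0$ and a slab with fixed $Q^2$, and let the kicks become soft and numerous.
The central limit theorem gives $\av{|\bl|}\to\sqrt\pi\,Q/2$. With (\ref{gauss}),
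this shows that $y_c$ tends to $F(xM/Q)$ in $L^1(dx)$. If also $E\to\infty$,
Theorem 2 gives $y-y_c\to0$ in $L^1(dx)$. Then $\varepsilon/E$ tends to
$\xi Q/M$ in distribution, and its mean converges as well. For a fixed shape
$\sigma(E/E_p)$ at fixed $x_F$, (\ref{T3}) becomes an equality in this limit.

The order $\alpha_sLQ^2$ of the remainder is also optimal. If all the matter
lies in front of the vertex, then $e_+=0$. Equations (\ref{up}), (\ref{low}) and
(\ref{lpm}) give
\[
\tfrac14\alpha_sN_c\Omega_-\le\Delta E-\Delta E_c\le\tfrac12\alpha_sN_c\Omega_-
\]
at every energy. We do not claim that the constant $1/6$ in Theorem 1, or the
constants in Theorem 2, are the best possible.

\bigskip\noindent{\it Size of the terms}\medskip

For $\Upsilon$ production on tungsten, the fit quoted in [2] gives
$\bar Q^2=0.16\,(184^{1/3}-2^{1/3})\ {\rm GeV}^2\simeq0.71\ {\rm GeV}^2$, with
deuterium as the reference. In a uniform sphere of radius $r_A$, the chord
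through the production point has $\overline L=3r_A/2$ and
$\overline{L^2}=12r_A^2/5$. Hence $\overline{LQ^2}=\frac85r_A\bar Q^2$, which is
about $39$ GeV for $r_A=6.8$ fm. With $\alpha_s=1/2$, the averages over the
nucleus obey
\[
-7\ {\rm GeV}\le\Delta E-\Delta E_c\le20\ {\rm GeV},\qquad
\Delta E_c\le0.12\,E .
\]
At $E=400$ GeV, typical of [1], the allowed remainder is about 40\% of the
largest coherent loss. At $E=25$ TeV, which corresponds to central rapidity at
the LHC, it is below 1\% for the same $\bar Q^2$.

\bigskip\noindent{\it Limitations}\medskip

Equation (\ref{start}) describes soft gluons at fixed coupling, with no infrared
cutoff on their transverse momentum. The pair is taken to remain a pointlike
octet during the emission, and the hard exchange couples only to the fast line.
Theorem 3 assumes independent emissions in addition. Shadowing and the breakup
of formed bound states are separate effects. A measured ratio below (\ref{T3})
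would signal such an effect or a failure of these approximations. It could not
be accommodated by changing the collision kernel or the opacity within
assumption i), or by retaining finite formation times.

\head{References}

\begin{enumerate}
\item J. Badier et al., Z. Phys. C {\bf 20}, 101 (1983); D. M. Alde et al.,
Phys. Rev. Lett. {\bf 66}, 133 and 2285 (1991).
\item P. Jain and J. P. Ralston, hep-ph/9406394.
\item S. Gavin and J. Milana, Phys. Rev. Lett. {\bf 68}, 1834 (1992).
\item S. J. Brodsky and P. Hoyer, Phys. Lett. B {\bf 298}, 165 (1993).
\item R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peign\'e and D. Schiff,
hep-ph/9608322; R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff,
hep-ph/9804212.
\item B. G. Zakharov, JETP Lett. {\bf 63}, 952 (1996); {\bf 65}, 615 (1997).
\item F. Arleo, S. Peign\'e and T. Sami, Phys. Rev. D {\bf 83}, 114036 (2011).
\item F. Arleo and S. Peign\'e, JHEP {\bf 03}, 122 (2013), arXiv:1212.0434.
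\item F. Arleo, R. Kolevatov and S. Peign\'e, arXiv:1402.1671.
\item T. Liou and A. H. Mueller, Phys. Rev. D {\bf 89}, 074026 (2014);
S. Munier, S. Peign\'e and E. Petreska, arXiv:1603.01028.
\item G. Jackson, S. Peign\'e and K. Watanabe, arXiv:2312.11650.
\item N. Armesto, H. Ma, M. Mart\'\i nez, Y. Mehtar-Tani and C. A. Salgado,
arXiv:1207.0984 and arXiv:1308.2186.
\item S. K. Giri, P. P. Bhaduri, B. Paul and S. K. Das, arXiv:2602.19072.
\item W. Ke, arXiv:2610.00514.
\item X. Feal and R. V\'azquez, Phys. Rev. D {\bf 98}, 074029 (2018);
M. Rodr\'\i guez Calvo, arXiv:2611.11606.
\item G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed.
(Cambridge University Press, 1944), Chapter VI.
\item R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP {\bf 09},
033 (2001).
\end{enumerate}

\end{document}
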